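\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{Parametrix for a dissipative hyperbolic initial value problem in the optimal range of orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a first order hyperbolic pseudodifferential equation with a dissipative term of order $\gamma>0$ whose symbol has, roughly speaking, a Lipschitz $L$-th root. For $2\gamma<L$, Stolk showed that the dissipation multiplies the solution operator by a pseudodifferential operator of order $0$ and type $(1-\gamma/L,\gamma/L)$. We prove, under a weaker assumption, that this holds exactly when $2\gamma\le L$ or $\gamma<2$. In particular it holds with $L=2$ for every nonnegative symbol of order less than two. The new range contains types with $\rho<\delta$, for which there is no symbol calculus. There the parametrix is an average of wave packets moving along random bicharacteristics.
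\end{abstract}

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{ivp}
(\partial_z-iA(z)+B(z))u=0,\quad z_0<z<Z,\qquad u(z_0)=u_0,
\end{equation}
where $A(z)$ and $B(z)$ are pseudodifferential operators on $\R^n$. The class $S^\mu_{\rho,\delta}$ is defined by the global estimates $|\partial_x^\alpha\partial_\xi^\beta f|\le C_{\alpha\beta}\jp\xi^{\mu+\delta|\alpha|-\rho|\beta|}$, with $\jp\xi=(1+|\xi|^2)^{1/2}$, and $S^\mu=S^\mu_{1,0}$. We write $f(x,D)$ for the left and $f^w$ for the Weyl quantization, and put
\[
|f|_k=\sum_{|\alpha|+|\beta|=k}\jp\xi^{|\beta|}\,|\partial_x^\alpha\partial_\xi^\beta f| .
\]
Our assumptions, for $z\in[z_0,Z]$, are the following.\\[.5ex]
(i) The symbol of $A$ is $a+a_0$, where $a\in S^1$ and $a_0\in S^0$ are smooth families and $a$ is real.\\[.5ex]
(ii) $B=p^w$, where $p\in S^\gamma$ and $\Im p\in S^{\gamma-1}$ are smooth families and $\gamma>0$.\\[.5ex]
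(iii) For a real number $L\ge2$ and some constants $C_0,C$,
\[
m:=\Re p+C_0\ge1,\qquad |p|_1\le C\jp\xi^{\gamma/L}m^{1-1/L}.
\]
Throughout, $\delta=\gamma/L$, $\rho=1-\delta$ and $\kappa=\max(0,2\gamma-L)$. Let $E(z,z_0)$ be the solution operator of (\ref{ivp}), and $E_0(z,z_0)$ the one for $B=0$. Let $\Phi_{z',z}$ be the flow of $\dot x=-\partial_\xi a$, $\dot\xi=\partial_xa$ from $z$ to $z'$. The damping along a bicharacteristic is measured by
\[
J(z,x,\xi)=\int_{z_0}^z m(z',\Phi_{z',z}(x,\xi))\,dz',\qquad \widetilde J=J\circ\Phi_{z,z_0}.
\]

Stolk \cite{St}, motivated by one-way wave equations, considered $B$ with left symbol $b+B_{\rm s}$, where $b\ge0$ is homogeneous of degree $\gamma$ and $B_{\rm s}\in S^{\gamma-1}$. For an integer $L$ he assumed
\begin{equation}\label{stolk}
\begin{aligned}
|b|_k&\le C\jp\xi^{k\delta}(1+b)^{1-k/L},&&k<L,\\
|B_{\rm s}|_k&\le C\jp\xi^{(k+2)\delta-1}(1+b)^{1-(k+2)/L},&&k+2<L,
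\end{aligned}
\end{equation}
together with the analogous bounds involving $z$-derivatives. He proved that $E=WE_0=E_0\widetilde W$ with $W,\widetilde W\in\Op S^0_{\rho,\delta}$ if $2\gamma<L$, and gave an asymptotic expansion of $W$. For $2\gamma\le L$, (\ref{stolk}) implies (iii) with $m\asymp1+b$; see section~\ref{s:sym}.

The condition $2\gamma<L$ means $\rho>\delta$. This is also the setting of Iwasaki's construction \cite{Iw} for degenerate parabolic equations. Symbols of type $(\frac12,\frac12)$ are obtained for $\gamma=1$, $L=2$; see \cite[p.~515]{Tr}, and Nicola's theorem \cite{Ni} for nonnegative symbols with bounded derivatives of order $\ge2$. For orders above one, Iwasaki and Iwasaki \cite{II} obtain this type under a positivity condition of Melin type on the subprincipal symbol. All these results have $\rho\ge\delta$. Our main result goes beyond that restriction.

\begin{theorem}\label{main}
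Assume (i), (ii), (iii) and
\begin{equation}\label{range}
2\gamma\le L\qquad\text{or}\qquad\gamma<2 .
\end{equation}
For $u_0\in H^s$, $s\in\R$, problem (\ref{ivp}) has a unique solution in $C([z_0,Z];H^s)$, and
\[
E(z,z_0)=W(z,x,D)E_0(z,z_0)=E_0(z,z_0)\widetilde W(z,x,D),
\]
where $\partial_z^jW$ and $\partial_z^j\widetilde W$ are bounded families in $S^{j\gamma}_{\rho,\delta}$ for all $j\ge0$. For every $N$,
\begin{equation}\label{West}
|\partial_x^\alpha\partial_\xi^\beta W|\le C_{\alpha\beta N}\jp\xi^{\delta|\alpha|-\rho|\beta|}\big(1+\jp\xi^{-\kappa}J\big)^{-N},
\end{equation}
and the same holds for $\widetilde W$ and $\widetilde J$.
\end{theorem}

In the range (\ref{range}) we have $\rho>0$ and $\kappa<\gamma$. Hence $W$ is of order $-\infty$ wherever $J\ge c\jp\xi^\gamma$. For $L=2$ and $\gamma<2$ the gradient bound in (iii) is automatic: every nonnegative $m\in S^\gamma$ satisfies $|m|_1\le C\jp\xi^{\gamma/2}m^{1/2}$, and $\gamma-1\le\gamma/2$. For real $b$, the Weyl symbol of $b(x,D)$ has real part $b$ modulo $S^{\gamma-2}$. So we obtain the following.

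\begin{corollary}
Let $0<\gamma<2$ and let $b\ge0$ be any smooth family in $S^\gamma$. Then Theorem~\ref{main} applies with $L=2$ to $B=b^w$ and to $B=b(z,x,D)$. In particular, if $b$ is independent of $z$, then $e^{-tB}$ is bounded in $\Op S^0_{1-\gamma/2,\gamma/2}$ for bounded $t\ge0$.
\end{corollary}

The second theorem shows that (\ref{range}) is optimal, and that the lower bound on the symbol cannot be replaced by a lower bound on the operator.

\begin{theorem}\label{sharp}
Let $A=0$ and $Z>z_0$. In (a)--(c), let $L\ge2$ and suppose that (\ref{range}) fails.\\
(a) For every $n\ge1$ there is a $B$ satisfying (ii), (iii) for which the left symbol of $E(Z,z_0)$ is not a bounded function.\\
(b) If $\gamma=2$ and $n\ge4$, one can take $B=b^w$ in (a), with $b\ge0$ independent of $z$, homogeneous for $|\xi|\ge1$, and satisfying the first line of (\ref{stolk}).\\
(c) If $\gamma>2$ and $n\ge2$, there is such a $b$ for which $E(Z,z_0)$ is not bounded from any $H^s$ to any $H^{s'}$.\\
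(d) If $1<\gamma<2$ and $n\ge3$, there is a smooth family $Q\in\Op S^{\gamma/2}$ such that, for $B=Q^*Q$, the left symbol of $E(Z,z_0)$ is unbounded.
\end{theorem}

Two features of Stolk's theorem cannot be carried over. If $2\gamma>L$, then (\ref{stolk}) admits the ill-posed example $B=-\jp D^\varepsilon$, $b=0$. This is why (iii) is imposed on the full symbol. Also, his expansion gives $W=1$ modulo $S^{-\infty}$ when $b=0$. That is false for $B=\operatorname{Id}$, which (\ref{stolk}) admits as soon as $2\gamma\ge L$. Estimate (\ref{West}) takes the place of the expansion.

The main difficulty is the case $\rho<\delta$. There $W$ spreads a wave packet over many cells of phase space, and passing from $L^2$ estimates to bounds on the symbol loses a power of $\jp\xi$. We write $B$ as a sum of squares plus a drift and a potential, so that the evolution becomes an average over random Hamiltonian flows. For $\gamma<2$ these flows are, with high probability, close to the identity in the Lipschitz sense. Only boundedly many of the packets that make up a plane wave can then arrive at a given point, and this removes the loss. The tools are known: the Fefferman--Phong decomposition \cite{FP}, with the additional bounds emphasized by Lerner and Morimoto \cite{LM}, wave packet methods as in \cite{Ha,KT}, and the Feynman--Kac averaging principle.

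In section~\ref{s:sym} we derive consequences of (iii) and state an estimate at a single frequency scale. It is proved in section~\ref{s:easy} for $2\gamma\le L$, and in sections~\ref{s:sq} and~\ref{s:par} in the remaining case. Sections~\ref{s:A0} and~\ref{s:A} deduce Theorem~\ref{main}, first for $A=0$ and then in general. The examples are in section~\ref{s:ex}. The positive constants $C,c$ may vary from line to line.

\section{Symbol estimates}\label{s:sym}

\begin{lemma}\label{interp}
If $p$ satisfies (ii), (iii), then $|p|_k\le C_k\jp\xi^{k\delta}m^{1-k/L}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Fix $(z,x,\xi)$, let $m_0$ be the value of $m$ there, and put $r=c\,m_0^{1/L}\jp\xi^{-\delta}\le\frac12$. Consider $F(y,\eta)=p(z,x+ry,\xi+r\jp\xi\eta)$ on the unit ball. Since $|m^{1/L}|_1\le C\jp\xi^\delta$, we have $m\le Cm_0$ on this ball, and so $|\nabla F|\le Cm_0$. For $k\ge L$ we have $|\nabla^kF|\le C\jp\xi^\gamma r^k\le Cm_0$. Interpolation gives the same bound for the intermediate derivatives.
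\end{proof}

\begin{lemma}\label{pert}
Assume (\ref{range}) and let $p$ satisfy (ii), (iii). Suppose that
\begin{equation}\label{pertexp}
p'\sim p+\sum_{j\ge1}p_j,\qquad p_j=\sum_{1\le|\alpha|+|\beta|\le l_j}c_{j\alpha\beta}\,\partial_x^\alpha\partial_\xi^\beta p,\quad c_{j\alpha\beta}\in S^{|\beta|-j},
\end{equation}
where $l_j\le2j$, and $l_1=1$ if $2\gamma>L$. Then $p'$ satisfies (ii), (iii), with $m'\asymp m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{interp}, $|p_j|_k\le C\jp\xi^{l_j\delta-j+k\delta}m^{1-1/L}$. If $2\gamma\le L$, then $l_j\delta\le j$ for all $j$, and we stop the expansion when the remainder is in $S^0$. Otherwise $l_1\delta<1$ and $p'-p-p_1\in S^0$. In both cases $|p'-p|_k\le C\jp\xi^{k\delta}m^{1-1/L}$ for $k=0,1$. In particular $|p'-p|\le m/2+C$, and it suffices to increase $C_0$.
\end{proof}

Suppose that (\ref{stolk}) holds and $2\gamma\le L$. Then $|B_{\rm s}|_k\le C\jp\xi^{k\delta}(1+b)^{1-1/L}$ for $k=0,1$; when $k+2\ge L$ this follows from $\gamma-1\le(k+2)\delta-1\le k\delta$. So the left symbol $b+B_{\rm s}$ satisfies (iii) with $m\asymp1+b$. The Weyl symbol is related to it by an expansion (\ref{pertexp}), and therefore satisfies (iii) as well.

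We now state the estimate at frequency $\lambda\ge1$, in rescaled variables $X=(x,\xi)$. Put $R=\lambda^{\delta-1/2}$, so that $\lambda^\kappa=\max(1,R^{2L})$. Until the end of section~\ref{s:par}, $p(t,X)$ denotes a piecewise continuous function of $t\in[0,T]$ with values in $C_b^\infty(\R^{2n})=S^0_{0,0}$, such that
\begin{gather}
|\partial^\alpha p|\le C_\alpha\lambda^{\gamma-|\alpha|/2},\qquad|\partial^\alpha\Im p|\le C_\alpha\lambda^{\gamma-1-|\alpha|/2},\label{H1}\\
m:=\Re p\ge1,\qquad|\partial^\alpha p|\le C_\alpha R^{|\alpha|}m^{1-1/L}\quad(\alpha\ne0).\label{H2}
\end{gather}
Let $\partial_tU+p^wU=0$, $U(0)=\operatorname{Id}$. Let $w(t,X)$ be the left symbol of $U(t)$, and put $J(t,X)=\int_0^tm(s,X)\,ds$.

\begin{proposition}\label{prop}
If (\ref{range}) holds, then
\[
\|U(t)\|_{L^2\to L^2}\le C,\qquad|\partial^\alpha w|\le C_{\alpha N}R^{|\alpha|}(1+\lambda^{-\kappa}J)^{-N}.
\]
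The constants depend on $p$ only through those in (\ref{H1}), (\ref{H2}), and not on $\lambda$.
\end{proposition}

Let $\pi_X\psi(y)=e^{i\xi\cdot(y-x)}\psi(y-x)$. Conjugation by $\pi_X$ translates both left and Weyl symbols by $X$. Let $U_\alpha$ be the derivatives of $\pi_X^*U\pi_X$ at $X=0$. They exist in operator norm, have symbols $\partial^\alpha w$, vanish at $t=0$ if $\alpha\ne0$, and satisfy
\begin{equation}\label{comm}
\partial_tU_\alpha+p^wU_\alpha=-\sum_{\beta<\alpha}\binom\alpha\beta(\partial^{\alpha-\beta}p)^wU_\beta .
\end{equation}
Beals' theorem \cite{Be} states that, for some $c_n$,
\begin{equation}\label{beals}
\sup|\partial^\alpha w|\le C\sum_{|\beta|\le c_n}\|U_{\alpha+\beta}\| .
\end{equation}
Thus $w\in C_b^\infty$, and the proposition holds for bounded $\lambda$. We may assume that $\lambda$ is large.

\section{The case $2\gamma\le L$}\label{s:easy}

As in \cite{KT,Ni}, we estimate the matrix of $U$ with respect to coherent states.

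\begin{proof}[Proof of Proposition~\ref{prop} for $2\gamma\le L$]
Here $R\le1$, so $m^{1/L}$ is uniformly Lipschitz and
\begin{equation}\label{temp}
m(t,X+Y)\le Cm(t,X)\jp Y^L,\qquad J(t,X+Y)\le CJ(t,X)\jp Y^L .
\end{equation}
Let $\phi_0=\pi^{-n/4}e^{-|y|^2/2}$, $\phi_X=\pi_X\phi_0$ and $k_\alpha(t,X,X')=(U_\alpha(t)\phi_{X'},\phi_X)$. Recall that $u=(2\pi)^{-n}\int(u,\phi_X)\phi_X\,dX$.

If all derivatives of $f(X+Y)$ with respect to $Y$ are $O(\jp Y^L)$, including the one of order zero, then $\bar f(X+\cdot)^w\phi_0$ is bounded in $\mathcal S$. Hence $(f^w\phi_{X''},\phi_X)$ decreases rapidly in $X-X''$. By (\ref{H2}) and (\ref{temp}) this applies to $p-p(t,X)$ and to $R^{-|\beta|}\partial^\beta p$, $\beta\ne0$, after division by $m(t,X)^{1-1/L}$. So (\ref{comm}) gives, for every $M'$,
\begin{multline}\label{ode}
|(\partial_t+p(t,X))k_\alpha(t,X,X')|\\
\le Cm(t,X)^{1-1/L}\sum_{\beta\le\alpha}R^{|\alpha-\beta|}\int\jp{X-X''}^{-M'}|k_\beta(t,X'',X')|\,dX''.
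\end{multline}
For $K\ge1$ and $M>NL+2n$ consider the finite numbers
\[
n_\alpha=R^{-|\alpha|}\sup_{t,X,X'} e^{-Kt}\jp{X-X'}^M(1+J(t,X))^N|k_\alpha(t,X,X')| .
\]
For fixed $X$ and $s\le t$ we have
\begin{gather*}
(1+J(t))^Ne^{-\int_s^tm}\le C(1+J(s))^Ne^{-\int_s^tm/2},\\
\int_0^te^{-\int_s^t(K+m/2)}\,m(s)^{1-1/L}\,ds\le CK^{-1/L},
\end{gather*}
the latter because $K^{1/L}m^{1-1/L}\le K+m$. Integrating (\ref{ode}) with $M'$ large and using (\ref{temp}), we obtain
\[
n_\alpha\le C+CK^{-1/L}\sum_{\beta\le\alpha}n_\beta ,
\]
with $C$ independent of $K$. Taking $K$ large bounds any finite number of the $n_\alpha$. Schur's lemma now bounds $\|U\|$. Expanding $U_\alpha$ in the rank one operators $(\cdot,\phi_{X'})\phi_X$ gives
\[
|\partial^\alpha w(t,y,\eta)|\le C\iint|k_\alpha(t,X,X')|\,e^{-|y-x|^2/2-|\eta-\xi'|^2/2}\,dX\,dX' .
\]
The symbol estimate follows by (\ref{temp}).
\end{proof}

\section{Decomposition into squares}\label{s:sq}

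The next lemma is a smooth form of the Fefferman--Phong decomposition; compare \cite{FP,LM} and \cite[Lemma 18.6.9]{Ho}. We give the proof because we need to keep track of the scales.

\begin{lemma}\label{FP}
Let $F\ge1$ be smooth on $\R^d$. Suppose that $|\partial^\alpha F|\le C_\alpha\varrho^{4-|\alpha|}$ for all $\alpha$, where $\varrho$ is some positive function. Put $r=(F+|F''|^2)^{1/4}$, with the Hilbert--Schmidt norm.\\
(a) We have $r\le C\varrho$, $|\partial^\alpha F|\le C'_\alpha r^{4-|\alpha|}$ and $|\partial^\alpha r|\le C'_\alpha r^{1-|\alpha|}$.\\
(b) We have $F=\sum_{j=1}^\ell q_j^2$, with $q_j$ real and smooth. There are functions $r_j$ with $c\le r_j\le C\varrho$ such that $|\partial^\alpha q_j|\le C'_\alpha r_j^{2-|\alpha|}$ for all $\alpha$.\\
The number $\ell$ and the constants depend only on $d$ and the $C_\alpha$.
\end{lemma}

\begin{proof}
(a) Clearly $r\le C\varrho$. The bounds on $\partial^\alpha F$ follow, except for $|\alpha|=1,3$. Taylor's formula with increments $\pm rY$, and $F\ge0$, give $|rF'Y+\frac16r^3F'''Y^3|\le Cr^4$ for $|Y|\le1$. This bounds the coefficients of the polynomial and settles those two cases. Hence $|\partial^\alpha r^4|\le Cr^{4-|\alpha|}$, which gives the bounds on $r$.

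(b) We use induction on $d$. For $d=0$ take $q_1=F^{1/2}$ and $r_1=F^{1/4}$. For $d\ge1$ fix $X_0$ and put $r_0=r(X_0)$ and $F_0(Y)=r_0^{-4}F(X_0+r_0Y)$. As $r$ is Lipschitz, all derivatives of $F_0$ are bounded on a ball of fixed radius. Also $F_0(0)+|F_0''(0)|^2=1$.

Let $\eta>0$ be a small constant. If $F_0(0)\ge\eta$, then $F_0^{1/2}$ has bounded derivatives on a smaller fixed ball. If $F_0(0)<\eta$, nonnegativity gives $|F_0'(0)|\le C\eta^{1/2}$ and $F_0''(0)\ge-C\eta^{1/2}$. After a rotation, $\partial_1^2F_0\ge c$ on a ball whose radius is independent of $\eta$. For $\eta$ small, the equation $\partial_1F_0=0$ then has a solution $Y_1=h(Y')$ with bounded derivatives, for $Y'$ in a fixed ball. Taylor's formula in $Y_1$ gives $F_0=F_0(h(Y'),Y')+g_0^2$, where $g_0$ has bounded derivatives.

Thus, on a ball of radius $cr_0$ around $X_0$, either $F=g^2$ or $F=g^2+G$. Here $|\partial^\alpha g|\le Cr_0^{2-|\alpha|}$, and $G\ge1$ is a function of $d-1$ variables with $|\partial^\alpha G|\le Cr_0^{4-|\alpha|}$. Extend $G$ from the ball of half the radius as $\chi G+(1-\chi)r_0^4$, with a cutoff $\chi$, and apply the induction hypothesis with $\varrho=r_0$. This proves (b) on the smaller ball, with $r_j\le Cr_0$.

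Since $r$ is Lipschitz, there is a partition of unity $\sum\varphi_\nu^2=1$ subordinate to such balls, with $|\partial^\alpha\varphi_\nu|\le Cr^{-|\alpha|}$, in which each ball meets a bounded number of others \cite[Lemma 18.4.4]{Ho}. Multiplication by $\varphi_\nu$ preserves the estimates, because $r_j\le Cr$. Divide the balls into boundedly many families of disjoint balls, and add the functions within each family.
\end{proof}

In the rest of this section and in the next, $L<2\gamma<4$. Then $R$ is a positive power of $\lambda$, and
\[
\epsilon=\lambda^{(\gamma-2)/4},\qquad\theta=\max(\epsilon,R^{-1})
\]
are negative powers of $\lambda$. Before decomposing $m$ we set aside a potential, which will damp the packets that move fast.

\begin{lemma}\label{dec}
For large $\lambda$ and each fixed $t$,
\[
p^w=\sum_{j=1}^\ell(q_j^w)^2+iq_0^w+V^w ,
\]
where $q_j$ and $V$ are real and are $O(\lambda^2)$ in $C_b^\infty$. There is a function $V_0\ge c$ such that
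\begin{align}
&|\partial^\alpha q_j|\le C_\alpha\theta^{|\alpha|}\qquad(j\ge0,\ |\alpha|\ge2),\label{D1}\\
&|\nabla q_j|\,|\partial^\alpha q_j|\le C_\alpha\theta^{|\alpha|+1}\qquad(j\ge1,\ |\alpha|\ge3),\label{D2}\\
&|\nabla q_0|\le CRV_0,\qquad|\nabla q_j|^2\le CR^2V_0\quad(j\ge1),\label{D3}\\
&V\ge V_0+R^{-2L}m,\quad|\partial^\alpha V|\le C_\alpha\theta^{|\alpha|}V,\quad|\nabla V_0|\le C\theta^2R^{-1}V_0.\label{D4}
\end{align}
\end{lemma}

\begin{proof}
Take $q_0=\Im p$. It satisfies (\ref{D1}) by (\ref{H1}), since $\gamma<2$. Write $\bar\partial=\epsilon^{-1}\partial$ for derivatives in the variable $\epsilon X$, and put $\Lambda=\lambda^{\gamma/4}$. Then (\ref{H1}) gives $|\bar\partial^\alpha m|\le C\Lambda^{4-|\alpha|}$. Lemma~\ref{FP}(a), in the variable $\epsilon X$, applies to $m$ and $r=(m+\epsilon^{-4}|\nabla^2m|^2)^{1/4}$. In particular $1\le r\le C\Lambda$. Put $\mu=\epsilon/R\le1$ and form the vector
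\[
v=(1,\ \mu^2r^2,\ R^{-1}\nabla q_0).
\]
By (\ref{H2}), $\mu^2r^2\le m^{1/2}+R^{-2}|\nabla^2m|\le Cm$ and $|v|\le Cm$. Set $V_0=c|v|$, with $c$ so small that $V_0\le m/8$.

For $\alpha\ne0$, (\ref{H1}) gives $|\bar\partial^\alpha\nabla q_0|\le C\epsilon^3\Lambda^{1-|\alpha|}\le C\epsilon r^{1-|\alpha|}$. Hence $|\bar\partial^\alpha v|\le C\mu r(1+\mu r)r^{-|\alpha|}$. As $\mu r(1+\mu r)\le2|v|$, the chain rule yields
\begin{equation}\label{V0}
|\bar\partial^\alpha V_0|\le C\mu r(1+\mu r)r^{-|\alpha|},\qquad\alpha\ne0.
\end{equation}
It follows that $|\partial^\alpha V_0|\le C\epsilon^{|\alpha|}V_0$ and $|\nabla V_0|\le C\epsilon^2R^{-1}V_0$.

Next let $V_1=R^{-2L}m$. By (\ref{H2}), $V_1^{1/L}$ has Lipschitz constant $CR^{-1}\le C\theta$. Also $|\partial^\alpha V_1|\le C\theta^{|\alpha|}$ for $|\alpha|\ge4$. Interpolation on balls of radius $1/\theta$ gives $|\partial^\alpha V_1|\le C\theta^{|\alpha|}(1+V_1)$ for all $\alpha$.

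For large $\lambda$ the function $F=m-2V_0-V_1$ is at least $m/2$. By (\ref{V0}), $|\bar\partial^\alpha F|\le Cr^{4-|\alpha|}$. Lemma~\ref{FP}(b), applied to $2F$ with $\varrho=r$, gives $F=\sum_1^\ell q_j^2$ with
\[
|\partial^\alpha q_j|\le C\epsilon^{|\alpha|}r_j^{2-|\alpha|},\qquad c\le r_j\le Cr .
\]
This proves (\ref{D1}) and (\ref{D2}). It also proves (\ref{D3}), since $\epsilon r=R\mu r$.

Finally $F^w=\sum_1^\ell(q_j^w)^2+e^w$, with $e$ real. The Poisson brackets $\{q_j,q_j\}$ vanish, so $e$ consists of second order remainders in the Weyl composition formula. These are bilinear expressions in the second derivatives of $q_j$, continuous on $C_b^\infty$ and invariant under translation. By (\ref{D1}) and Leibniz' rule, $|\partial^\alpha e|\le C\theta^{4+|\alpha|}$. So $V=2V_0+V_1+e$ satisfies (\ref{D4}) for large $\lambda$.
\end{proof}

\section{Parametrix for the case $L<2\gamma<4$}\label{s:par}

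In this section we complete the proof of Proposition~\ref{prop}. We may assume that $p$ is piecewise constant in $t$. Indeed, if $p$ is approximated by step functions, then $U$ converges in norm and $J$ converges uniformly, so uniform estimates pass to the limit. The functions in Lemma~\ref{dec} can then be taken piecewise constant in $t$ as well.

The Fefferman--Phong inequality (\cite{FP}, \cite[Theorem 18.6.8]{Ho}) states that $m\ge0$ and $|\partial^\alpha m|\le C_\alpha\lambda^{2-|\alpha|/2}$ imply $m^w\ge-C$. Hence $\|U\|\le C$, for any initial time. By (\ref{comm}), $\|U_\alpha\|\le C_\alpha\lambda^{2|\alpha|}$. Up to constant factors the $U_\alpha$ are the iterated commutators of $U$ with $y$ and $D$. With (\ref{beals}) we get the crude bounds
\begin{equation}\label{crude}
\|U\|_{H^s\to H^s}\le C_s\lambda^{2s}\quad(s\in\mathbb N),\qquad|\partial^\alpha w|\le C_\alpha\lambda^{2|\alpha|+2c_n},
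\end{equation}
again for any initial time.

Fix $\chi\in C_0^\infty(\R^n)$ and a large integer $N$. We approximate $U\chi_\nu$, where $\chi_\nu=\chi(\cdot-\nu)$, $\nu\in\mathbb Z^n$. Let $\mathcal V_k$ be the span of the functions $y^\alpha D^\beta\chi$ with $|\alpha|+|\beta|\le k$. A packet is described by a point
\[
\omega=(X,S,\psi)\in\R^{2n}\times\mathbb C\times(\mathcal V_0\oplus\dots\oplus\mathcal V_N)
\]
of a finite dimensional space, and is given by
\[
G(\omega)=e^{iS}\pi_X\sum_{k=0}^N\theta^k\psi_k .
\]
For a symbol $f$ and $l=1,2$, define a strictly triangular matrix $\mathcal M_f^l(X)$ by
\[
(\mathcal M^l_f\psi)_k=\sum_{l\le|\alpha|\le k}\theta^{-|\alpha|}\frac{\partial^\alpha f(X)}{\alpha!}(Y^\alpha)^w\psi_{k-|\alpha|},\qquad Y=(y,\eta).
\]
With $H_q=(\partial_\xi q,-\partial_xq)$, define vector fields on the space of packets by
\begin{align*}
\mathcal X_j&:\quad\dot X=H_{q_j},\quad\dot S=\xi\cdot\partial_\xi q_j-q_j,\quad\dot\psi=-i\mathcal M^2_{q_j}\psi\qquad(0\le j\le\ell),\\
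\mathcal Y&:\quad\dot X=0,\quad\dot S=iV,\quad\dot\psi=-\mathcal M_V^1\psi .
\end{align*}
Let $\omega^\nu_t$ solve the Stratonovich equation
\[
d\omega=\sqrt2\sum_{j=1}^\ell\mathcal X_j\circ d\mathcal B_j+(\mathcal X_0+\mathcal Y)\,dt,\qquad\omega_0^\nu=\big((\nu,0),\,0,\,(\chi,0,\dots,0)\big).
\]
The $\mathcal B_j$ are independent Brownian motions, \emph{the same for all $\nu$}; see \cite{IW} for the stochastic calculus used here. The generator is $\mathcal L=\sum_1^\ell\mathcal X_j^2+\mathcal X_0+\mathcal Y$. For fixed $\lambda$, the equation for $X$ has coefficients in $C_b^\infty$, the equation for $\psi$ is linear with bounded coefficients, and $S$ is found by integration. So the solution exists on $[0,T]$ and has finite moments. Note that $\psi_0=\chi$ at all times. Put
\[
\Delta^\nu_t=X^\nu_t-X^\nu_0,\qquad\sigma_t^\nu=\Im S_t^\nu=\int_0^tV(s,X_s^\nu)\,ds,\qquad\tau_t^\nu=\int_0^tV_0(s,X_s^\nu)\,ds .
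\]
Then $0\le\tau^\nu_t\le\sigma^\nu_t$.

\begin{lemma}\label{mom}
For every $k\ge1$, uniformly in $\lambda,t,\nu,\nu'$,
\begin{gather}
\EE\,e^{-\sigma_t^\nu}|\psi^\nu(t)|^k\le C_k,\qquad\EE\,e^{-\tau_t^\nu}|\Delta_t^\nu/R|^k\le C_k,\label{M1}\\
\EE\sup_{t\le T}|\Delta_t^\nu-\Delta_t^{\nu'}|^k\le C_k(\theta^2|\nu-\nu'|)^k.\label{M2}
\end{gather}
\end{lemma}

\begin{proof}
We may take $k$ even. By (\ref{D1}), (\ref{D2}) and (\ref{D4}), the matrices $\mathcal M^2_{q_j}$ ($j\ge0$) and $H_{q_j}\cdot\nabla\mathcal M^2_{q_j}$ ($j\ge1$) are bounded, and $\mathcal M_V^1=O(V)$. In the norm $|\psi|_\eta^2=\sum_l\eta^{2l}\|\psi_l\|^2$, $0<\eta<1$, a strictly triangular matrix gains a factor $\eta$. As $V\ge c$, we get $\mathcal L|\psi|_\eta^k\le C_k\eta V|\psi|_\eta^k$. For $\eta\le1/C_k$, the process $e^{-\sigma}|\psi|_\eta^k$ is therefore a supermartingale. This proves the first bound.

In It\^o form, the equation for $X$ has diffusion coefficients $\sqrt2H_{q_j}$ and drift $H_{q_0}+\sum_1^\ell(H_{q_j}\cdot\nabla)H_{q_j}$. By (\ref{D1}) and (\ref{D3}) these are $O(RV_0^{1/2})$ and $O(RV_0)$ respectively. For $K\ge1$, the function $F=(K^2+|X-X_0^\nu|^2/R^2)^{k/2}$ thus satisfies $\mathcal LF\le C_kK^{-1}V_0F$. For $K\ge C_k$, the process $e^{-\tau}F$ is a supermartingale. This proves the second bound.

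By (\ref{D1}) and (\ref{D2}), the same coefficients have Lipschitz constants $O(\theta^2)$. Let $f(t)=\EE\sup_{s\le t}|\Delta_s^\nu-\Delta_s^{\nu'}|^k$. The Burkholder--Davis--Gundy inequality gives
\[
f(t)\le C_k\theta^{2k}\int_0^t\big(|\nu-\nu'|^k+f(s)\big)\,ds,
\]
and (\ref{M2}) follows by Gronwall's lemma.
\end{proof}

\begin{lemma}\label{par}
For $s\in\mathbb N$ we have $\|U(t)\chi_\nu-\EE\,G(\omega_t^\nu)\|_{H^s}\le C_{s,N}\lambda^{3s+2}\theta^{N+1}$.
\end{lemma}

\begin{proof}
Differentiation of $e^{iS}\pi_X$ along $\mathcal X_j$ gives $-ie^{iS}\pi_X\,l_j^w$, where $l_j(Y)=q_j(X)+\nabla q_j(X)\cdot Y$. Since $q_j^w\pi_X=\pi_Xq_j(X+\cdot)^w$, it follows that
\[
\mathcal X_jG=-iq_j^wG+\mathcal E_j,\qquad\mathcal E_j=ie^{iS}\pi_X\sum_{k=0}^N\theta^k\mathcal R_{jk}(X,\cdot)^w\psi_k .
\]
Here $\mathcal R_{jk}(X,Y)$ is $q_j(X+Y)$ minus its Taylor polynomial in $Y$ of degree $\max(N-k,1)$. By (\ref{D1}), $\theta^k\mathcal R_{jk}$ and all its derivatives in $(X,Y)$ are $O(\theta^{N+1}\jp Y^{N+1})$. In the same way $\mathcal YG=-V^wG+\mathcal E$. By (\ref{D4}) and $V\le C\lambda^2$, the remainders in $\mathcal E$ obey the same bounds with an extra factor $\lambda^2$. Lemma~\ref{dec} now gives
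\[
\mathcal LG+p^wG=\sum_{j=1}^\ell(\mathcal X_j\mathcal E_j-iq_j^w\mathcal E_j)+\mathcal E_0+\mathcal E .
\]
Applying $\mathcal X_j$ or $q_j^w$ to $\mathcal E_j$ costs at most a factor $C\lambda^2$. So the right hand side equals $e^{iS}\pi_X\varphi$, where each Schwartz seminorm of $\varphi$ is $O(\lambda^2\theta^{N+1}|\psi|)$. Its $H^s$ norm is at most $C\lambda^2\theta^{N+1}e^{-\Im S}\jp\xi^s|\psi|$.

We have $|\xi_t^\nu|\le|\Delta_t^\nu|$ and $R\le\lambda$. By (\ref{M1}) and the Cauchy--Schwarz inequality, the expectation of this norm at $\omega^\nu_t$ is $O(\lambda^{s+2}\theta^{N+1})$. By It\^o's formula, $u=\EE\,G(\omega_t^\nu)$ satisfies $\partial_tu+p^wu=\EE(\mathcal LG+p^wG)$ and $u(0)=\chi_\nu$. Duhamel's formula and (\ref{crude}) finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop} for $L<2\gamma<4$]
The assumptions are invariant under translation, so it suffices to estimate $w$ at $X=0$. Fix $t$ and $N_0$, and put $\Theta=1+R^{-2L}J(t,0)\le C\lambda^2$.

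We have $w(x,\xi)=e^{-ix\cdot\xi}(Ue^{iy\cdot\xi})(x)$. So $\partial_x^\alpha\partial_\xi^\beta w(0)$ is a linear combination of the numbers $\partial^{\alpha'}(Uy^{\beta'})(0)$ with $\alpha'\le\alpha$, $\beta'\le\beta$. Decompose $y^{\beta'}$ by a periodic partition of unity and expand it around each lattice point. Since $R\ge1$, it suffices to prove, for every $\chi\in C_0^\infty$, $k$ and $\alpha$, that
\begin{equation}\label{goal}
\Theta^{N_0}\sum_{\nu\in\mathbb Z^n}\jp\nu^k|\partial^\alpha(U\chi_\nu)(0)|\le CR^{k+|\alpha|}.
\end{equation}
Integrate by parts in $U\chi_\nu(x)=(2\pi)^{-n}\int e^{i(x-\nu)\cdot\xi}w(x,\xi)\hat\chi(\xi)\,d\xi$. By (\ref{crude}), for every $M$,
\[
|\partial^\alpha(U\chi_\nu)(0)|\le C_M\lambda^{2|\alpha|+2c_n}(\lambda^2/|\nu|)^M .
\]
This justifies the decomposition, and shows that the terms with $|\nu|>\lambda^3$ contribute $O(1)$ to (\ref{goal}). In the other terms we replace $U\chi_\nu$ by $\EE\,G(\omega^\nu_t)$. By Lemma~\ref{par} with $s>|\alpha|+n/2$ and $N$ large, the total error is $O(1)$.

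All $\psi_l$ are supported in $\operatorname{supp}\chi$. So $G(\omega_t^\nu)$ vanishes near $0$ outside an event $A_\nu=\{|x_t^\nu|\le C\}$. Put
\[
\Gamma_\nu=1+|\Delta_t^\nu/R|+\Big(\int_0^t|\Delta_s^\nu/R|^L\,ds\Big)^{1/L},\qquad\Psi_\nu=e^{-\sigma_t^\nu/2}|\psi^\nu(t)| .
\]
By (\ref{M1}), H\"older's inequality and the monotonicity of $\tau$,
\begin{equation}\label{M3}
\EE\,e^{-c\tau_t^\nu}\Gamma_\nu^M\le C_{c,M},\qquad\EE\,\Psi_\nu^M\le C_M\qquad\text{for all }c,M>0.
\end{equation}
On $A_\nu$ we have $\jp\nu+\jp{\xi_t^\nu}\le CR\Gamma_\nu$. The function $m^{1/L}$ has Lipschitz constant $CR$, so by (\ref{D4})
\[
R^{-2L}m(s,0)\le CV(s,X_s^\nu)+C|X_s^\nu/R|^L .
\]
Hence $\Theta\le C(1+\sigma_t^\nu)\Gamma_\nu^L$ on $A_\nu$. Also $|\partial^\alpha G(\omega_t^\nu)(0)|\le Ce^{-\sigma_t^\nu}\jp{\xi_t^\nu}^{|\alpha|}(1+\theta|\psi^\nu(t)|)$, because $\psi_0=\chi$. With $l=k+|\alpha|+LN_0$, it therefore remains to show that
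\begin{equation}\label{last}
\sum_{|\nu|\le\lambda^3}\EE\Big[1_{A_\nu}\,e^{-\tau_t^\nu/4}\,\Gamma_\nu^l\,(1+\theta\Psi_\nu)\Big]\le C .
\end{equation}

If $|\nu|>R/\theta$, then $\Gamma_\nu\ge c/\theta$ on $A_\nu$. By (\ref{M3}) these terms contribute $O(\lambda^{-\infty})$. Let $\Omega$ be the event that, for all $|\nu|,|\nu'|\le R/\theta$,
\[
\theta\Psi_\nu\le1\qquad\text{and}\qquad\sup_{s\le T}|\Delta_s^\nu-\Delta_s^{\nu'}|\le\theta|\nu-\nu'| .
\]
The number of conditions is bounded by a power of $\lambda$. By (\ref{M2}), (\ref{M3}) and Chebyshev's inequality, the complement of $\Omega$ has probability $O(\lambda^{-\infty})$. By the Cauchy--Schwarz inequality, its contribution to (\ref{last}) is also $O(\lambda^{-\infty})$.

On $\Omega$, for $|\nu|,|\nu'|\le R/\theta$, we have $|x_t^\nu-x_t^{\nu'}|\ge|\nu-\nu'|/2$. So at most $C$ of these events $A_\nu$ occur. Moreover $|\Delta_s^\nu-\Delta_s^0|\le R$, which gives $\Gamma_\nu\le C\Gamma_0$. Finally $|X_s^\nu-X_s^0|\le2R/\theta$, so the last inequality of (\ref{D4}) gives $\tau_t^\nu\ge\tau_t^0/2$ for large $\lambda$. The remaining part of (\ref{last}) is thus at most $C\,\EE\,e^{-\tau_t^0/8}\Gamma_0^l\le C$.
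\end{proof}

\section{Well-posedness and the case $A=0$}\label{s:A0}

We return to the notation of the introduction.

\begin{proof}[Proof of Theorem~\ref{main} for $A=0$]
After multiplying $u$ by an exponential we may assume $C_0=0$. Let $1=\sum\chi_\lambda(\xi)$, $\lambda=1,2,4,\dots$, be a dyadic partition of unity, with $\chi_\lambda$ supported where $\jp\xi/\lambda\in[\frac12,2]$. Choose $\varphi_0,\varphi_1,\varphi_2\in C_0^\infty(]0,\infty[)$ with values in $[0,1]$, such that $\varphi_0=1$ on $[\frac14,4]$ and $\varphi_{i+1}=1$ near $\operatorname{supp}\varphi_i$. We evaluate them at $\jp\xi/\lambda$. With an integer $M\ge L$, put
\[
p_\lambda=\varphi_2p+\lambda^\gamma(1-\varphi_1)^M .
\]
On $\operatorname{supp}\varphi_1$ we have $\varphi_2=1$, and both terms satisfy the gradient bound in (iii). Elsewhere $\Re p_\lambda\ge\lambda^\gamma$. So $p_\lambda$ satisfies (iii), with $\lambda$ in place of $\jp\xi$. By the proof of Lemma~\ref{interp}, $p_\lambda(z,\lambda^{-1/2}x,\lambda^{1/2}\xi)$ satisfies (\ref{H1}) and (\ref{H2}).

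Let $U_\lambda(z,z')$, $z'\le z$, be the propagator of $\partial_z+p_\lambda^w$, with left symbol $w_\lambda$, and set
\[
\widehat W(z,z')=\sum_\lambda U_\lambda(z,z')\chi_\lambda(D).
\]
Undoing the dilation in Proposition~\ref{prop}, we see that the symbol $\sum w_\lambda\chi_\lambda$ is bounded in $S^0_{\rho,\delta}$, and satisfies (\ref{West}) when $z'=z_0$.

Since $\delta<1$, the part of $w_\lambda$ with $x$-frequencies above $\lambda/8$, defined by a smooth cutoff, is $O(\lambda^{-\infty})$ in $C_b^\infty$. Hence $(1-\varphi_0)^wU_\lambda\chi_\lambda(D)$ is $O(\lambda^{-\infty})$ in $\Op S^{-\infty}$. As $\|U_\lambda\|\le C$, almost orthogonality shows that $\widehat W$ is bounded and strongly continuous on every $H^s$. The operator $(p-p_\lambda)^w\varphi_0^w$ is also $O(\lambda^{-\infty})$ in $\Op S^{-\infty}$, because the supports are disjoint. So $K=-(\partial_z+B)\widehat W$ is a continuous family in $\Op S^{-\infty}$.

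Write $(K*K')(z,z')=\int_{z'}^zK(z,s)K'(s,z')\,ds$. The class $\Op S^{-\infty}$ consists of the operators whose kernels, with all derivatives, are $O(\jp{x-y}^{-\infty})$. The Volterra series $K_\infty=K+K*K+\dots$ converges in this class. The operator
\[
W=\widehat W+\widehat W*K_\infty
\]
solves $(\partial_z+B)W=0$, $W(z',z')=\operatorname{Id}$. Its second term is bounded in $\Op S^{-\infty}$, since the $x$-translates of $\widehat W$ are equicontinuous on $\mathcal S$. This proves existence and (\ref{West}).

The symbol $\bar p$ also satisfies (ii), (iii). So the backward adjoint problem is solvable for all data in $H^\infty$, and uniqueness follows by duality. The $z$-derivatives are estimated in the next section.
\end{proof}

\section{The case $A\ne0$}\label{s:A}

Following \cite{St}, we conjugate by $E_0$. We do so with a variable base point, so that Egorov's theorem is needed only for symbols of type $(1,0)$.

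\begin{proof}[End of the proof of Theorem~\ref{main}]
For $z_1\in[z_0,Z]$ put
\[
B_{z_1}(z)=E_0(z_1,z)B(z)E_0(z,z_1).
\]
By Egorov's theorem \cite[p.~147]{Ta} this is a smooth family in $\Op S^\gamma$. Its symbol is obtained by solving $\partial_{z_1}B_{z_1}=i[A(z_1),B_{z_1}]$ order by order.

The Weyl symbol of $i[A,q^w]$ is $\{a,q\}$ plus terms of two kinds. Those coming from $a$ contain $k\ge3$ derivatives of $q$ and lower the order by $k-1$. Those coming from the part of $A$ of order zero contain $k\ge1$ derivatives of $q$ and lower the order by $k$. Integrating the transport equations, we find that $B_{z_1}(z)$ has Weyl symbol $p'\circ\Phi_{z,z_1}$, where $p'$ has an expansion (\ref{pertexp}) with $l_j\le3j/2$.

The flow preserves the classes $S^\mu$, and preserves $\jp\xi$ and $|\cdot|_1$ up to constant factors. By Lemma~\ref{pert}, $B_{z_1}$ satisfies (ii), (iii) uniformly in $z_1$, with $m$ replaced by a function comparable to $m\circ\Phi_{z,z_1}$.

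Let $W_{z_1}$ be the propagator of $\partial_z+B_{z_1}$ constructed in section~\ref{s:A0}. The substitution $u(z)=E_0(z,z_1)v(z)$ shows that (\ref{ivp}) is well-posed and that
\[
E(z,z_0)=E_0(z,z_1)W_{z_1}(z,z_0)E_0(z_1,z_0).
\]
The choices $z_1=z$ and $z_1=z_0$ give $W$ and $\widetilde W$, together with (\ref{West}).

It remains to treat the $z$-derivatives. As operators,
\[
\partial_zW=i[A,W]-BW,\qquad\partial_z\widetilde W=-B_{z_0}\widetilde W .
\]
The estimate of the oscillatory integral for the symbol of $f(x,D)g(x,D)$ uses only $\xi$-derivatives of $f$ and $x$-derivatives of $g$. So the composition theorem holds whenever the $\delta$ of $g$ is less than the $\rho$ of $f$ \cite{Ho67}. For $Q\in\Op S^\mu$ and $W'\in\Op S^{\mu'}_{\rho,\delta}$ it gives $QW'\in\Op S^{\mu+\mu'}_{\rho,\delta}$ and $[Q,W']\in\Op S^{\mu+\mu'-\rho}_{\rho,\delta}$. As $1-\rho\le\gamma$, each $z$-derivative raises the order by at most $\gamma$.
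\end{proof}

\section{Symbols for which the conclusion fails}\label{s:ex}

We now prove Theorem~\ref{sharp}, with $z_0=0$ and $Z=T$. Dilations and phase space translations do not change the supremum of a left symbol. We combine this with the following fact.\\[.5ex]
$(*)$ If operators on $L^2$ converge strongly and their left symbols are bounded by $C$, then so is the left symbol of the limit. Indeed, the symbols converge in $\mathcal S'$.\\[.5ex]
Condition (iii) becomes stronger as $L$ increases, since $m\le C\jp\xi^\gamma$. In (a)--(c) we may therefore assume $\gamma<L<2\gamma$, and $L\ge4$ if $\gamma>2$.

\begin{proof}[Proof of (a)]
Let $s=\sin^2x_1+\sin^2(\log\jp\xi)$ and $\omega=\pi/4T$. Let $B$ have left symbol
\[
(\jp\xi^{2-2\delta}+i\omega\jp\xi)\,s\ \in S^1\subset S^{\gamma-1}.
\]
The Weyl symbol differs from this by an element of $S^0$. Since $|s|_1\le Cs^{1/2}$, we get $|p|_1\le C\jp\xi^\delta m^{1/2}$, so (ii) and (iii) hold. The sharp G\aa rding inequality gives $\Re B\ge-C$.

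Substitute $x=\lambda^{-1/2}y$, $\xi=\lambda e_1+\lambda^{1/2}\eta$, with $\lambda=e^{k\pi}$ and $k\to\infty$. The left symbol converges in $C^\infty_{\rm loc}$ to $i\omega(y_1^2+\eta_1^2)$, and its $\eta$-derivatives of order $j$ are $O(\jp y^2\jp\eta^{2+j})$. So the rescaled operators, applied to Schwartz functions, converge in $L^2$. By Duhamel's formula the rescaled $E(T,0)$ converge strongly to $\exp(-\frac{i\pi}4(y_1^2+D_1^2))$. This is a multiple of the Fourier transformation in $y_1$. Its left symbol is a nonzero measure on the hyperplane $y_1=\eta_1$. Now apply $(*)$.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
Let $d=n-1$, $x=(x',x_n)$, and let $M\ge L$ be an integer. We take
\[
b=\varphi(\xi_n)^M\xi_n^\gamma\,b_0(x',\xi'/\xi_n),\qquad0\le b_0\in C_0^\infty(\R^{2d}),\quad|\nabla b_0|\le Cb_0^{1-1/L}.
\]
Here $\varphi\ge0$ is $0$ for $\xi_n\le c$ and $1$ for $\xi_n\ge2c$, with $c$ small. Then $p=b$ satisfies (ii) and (iii), and by Lemma~\ref{interp} also the first line of (\ref{stolk}). After Fourier transformation in $x_n$, the solution operator at $\xi_n=\lambda\ge1$ is $e^{-TB_\lambda}$, where $B_\lambda=\lambda^\gamma b_0^w(x',D'/\lambda)$ is bounded and selfadjoint.

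Choose cutoffs $0\le\chi_k\le1$ with disjoint supports in the unit ball, such that $\chi_k=1$ near a point $X_k$. We put
\[
b_0=\sum_k\chi_k^Mg_k,\qquad g_k(X)=\lambda_k^{-\gamma}f_k\big(\lambda_k^{1/2}(X-X_k)\big),
\]
with quartic polynomials $f_k\ge1$. This $b_0$ has the required properties if the coefficients of $g_k$ tend to zero fast enough and $|\nabla g_k|\le Cg_k^{1-1/L}$ on the unit ball.

Rescale around $X_k$. The Weyl symbol of $B_{\lambda_k}$ then equals $f_k$ on a ball of radius proportional to $\lambda_k^{1/2}$, and is $O(\lambda_k^\gamma)$ in $C_b^\infty$. So, for fixed $k$ and $\lambda_k\to\infty$, the rescaled $B_{\lambda_k}$ differs from $f_k^w$ by $O(\lambda_k^{-\infty})$ on each Schwartz function. This is uniform in the choices made for the other indices, since $b_0$ stays in a bounded subset of $C_b^\infty$.

For (c), note that $(y_1^2\eta_1^2)^w=((y_1\eta_1)^w)^2-\frac14$, and that $(y_1\eta_1)^w$ has spectrum $\R$. So there are $c>0$ and a unit vector $\phi\in\mathcal S$ such that $q=y_1^2\eta_1^2+c|Y|^4$ satisfies $(q^w\phi,\phi)<0$. Take $f_k=1+\lambda_k^\varepsilon q$, with $0<\varepsilon<4\delta-2\le\gamma-2$. Then
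\[
g_k=\lambda_k^{-\gamma}+\lambda_k^{2+\varepsilon-\gamma}q(X-X_k)
\]
has small coefficients for large $\lambda_k$. From $|\nabla f_k|\le C\lambda_k^{\varepsilon/4}f_k^{3/4}$ and $L\ge4$ we get
\[
|\nabla g_k|\le C\lambda_k^{1/2+\varepsilon/4-\delta}g_k^{1-1/L}\le Cg_k^{1-1/L}.
\]
Let $\phi_k$ be $\phi$ in the original variables. If the $\lambda_k$ grow fast enough, Jensen's inequality gives $(e^{-TB_{\lambda_k}}\phi_k,\phi_k)\ge e^{c\lambda_k^\varepsilon}$. The Sobolev norms of $\phi_k$ grow only polynomially in $\lambda_k$, and $B_\lambda$ is continuous in $\lambda$. This proves (c).

For (b) we have $\gamma=2$, $L<4$ and $d\ge3$. Take
\[
f_k=1+c_k^2(|Y|^2-4N_k-d)^2,
\]
choosing first $c_k\in\,]0,1]$ small, then the integer $N_k$ large, then $\lambda_k$ large. With $r_k^2=(4N_k+d)/\lambda_k$ we have
\[
|\nabla g_k|\le4g_k^{1/2}(r_k+g_k^{1/4})\le8g_k^{1-1/L}
\]
on the unit ball. Here we used that $\lambda_k^{-2}\le g_k\le1$, and that $r_k\le\lambda_k^{2/L-1}$ for large $\lambda_k$.

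Let $H=|y|^2+|D|^2$. Then $f_k^w=1+c_k^2d+c_k^2(H-4N_k-d)^2$. Mehler's formula gives
\[
(e^{-sH}1)(0)=(\cosh2s)^{-d/2}=\sum_{j\ge0}a_je^{-s(4j+d)},\qquad a_j=2^{d/2}\binom{-d/2}j .
\]
The operator $e^{-Tf_k^w}$ has a Schwartz symbol, whose value at the origin is therefore
\[
(e^{-Tf_k^w}1)(0)=e^{-T(1+c_k^2d)}\sum_{j\ge0}a_je^{-16Tc_k^2(j-N_k)^2}.
\]
We have $a_j\sim C(-1)^jj^{d/2-1}$. As $N_k\to\infty$, the last sum divided by $a_{N_k}$ tends to $\sum_{j\in\mathbb Z}(-1)^je^{-16Tc_k^2j^2}$, which is positive by Poisson summation. As $d\ge3$, we can fix $N_k$ so that this symbol has modulus greater than $k$ at the origin.

The Fefferman--Phong inequality gives $B_\lambda\ge-C$. By Duhamel's formula, applied to Hermite functions, the rescaled $e^{-TB_{\lambda_k}}$ tends strongly to $e^{-Tf_k^w}$ as $\lambda_k\to\infty$, uniformly in the other choices. By $(*)$ its symbol has supremum greater than $k$ once $\lambda_k$ is large. This proves (b).
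\end{proof}

\begin{proof}[Proof of (d)]
Let $K=\frac{i\pi}{2T}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $v(z)=e^{zK}e_2\in\mathbb C^2$. Let $Q$ have Weyl symbol
\[
\varphi(\xi_n)\,\xi_n^{\gamma/2}\,\chi(x',\xi'/\xi_n)\sum_{j=1}^2\bar v_j(z)\,(x_j+i\xi_j/\xi_n),
\]
where $\chi\in C_0^\infty$ equals $1$ near $0$. Set $\xi_n=\lambda$ and rescale around $0$ as above. The Bargmann transformation identifies the Hermite functions of $(y_1,y_2)$ with monomials in $\zeta\in\mathbb C^2$. On each Hermite function, $Q^*Q$ agrees up to $O(\lambda^{-\infty})$ with
\[
\mu\,(v\cdot\zeta)(\bar v\cdot\partial_\zeta),\qquad\mu=2\lambda^{\gamma-1}.
\]
This operator is a derivation, so its propagator is multiplicative. On the coefficients of linear forms, the propagator at $z=T$ is $e^{TK}e^{-T(K+\mu e_2e_2^*)}$. As $\mu\to\infty$ it tends to $e^{TK}e_1e_1^*=ie_2e_1^*$, because $K_{11}=0$.

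The propagators of $Q^*Q$ are contractions. By Duhamel's formula they converge strongly to the map $F(\zeta_1,\zeta_2)\mapsto F(i\zeta_2,0)$. With $h_0$ the normalized Gaussian and $\mathcal F$ the unitary Fourier transformation, this map is
\[
f(y_1)g(y_2)\mapsto(g,h_0)\,h_0(y_1)\,(\mathcal F^{-1}f)(y_2).
\]
Its left symbol is a nonzero measure on the hyperplane $y_2=-\eta_1$, and $(*)$ completes the proof.
\end{proof}

\end{document}
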